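\documentclass[12pt]{article}
\usepackage[reqno]{amsmath}
\usepackage{amssymb,amsthm,enumerate}
\usepackage{hyperref}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand\ints{{\mathbb Z}}
\newcommand\rats{{\mathbb Q}}
\newcommand\al{\alpha}
\newcommand\be{\beta}
\newcommand\norm[1]{\lVert#1\rVert}

\title{Pretty good state transfer on graphs\\ with two pendant stars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph with adjacency matrix $A$ has \textsl{pretty good state transfer} from a vertex $u$ to a vertex $v$ if $\exp(i\tau A)e_u$ comes arbitrarily close to a scalar multiple of $e_v$. Fan and Godsil proved that, when $k$ leaves are attached to each vertex of $K_2$, this happens between the two central vertices exactly when $4k+1$ is not a square.

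We replace $K_2$ by an arbitrary connected graph $X$ with cospectral vertices $u$ and $v$, and attach $k$ leaves to each of these two vertices. We give four explicit conditions, each of which prevents pretty good state transfer from $u$ to $v$. We prove that, once $k$ exceeds an effectively computable bound, the transfer occurs if and only if none of them holds.

In particular it occurs for all large $k$ if $X$ is bipartite and $u$ and $v$ are at even distance, or if they are the ends of a path on at least three vertices, or if $uv$ is a bridge and the resulting graphs are not double stars. Among trees, only the double stars have infinitely many good and infinitely many bad values of $k$. We also answer a question of Ballif et al.\ on paths with transcendental end weights.
\end{abstract}

\section{Introduction}

The continuous quantum walk on a graph with adjacency matrix $A$ is given by the unitary matrices $U(\tau)=\exp(i\tau A)$. Write $e_u$ for the characteristic vector of a vertex $u$. There is \textsl{pretty good state transfer} from $u$ to another vertex $v$ if, for some complex number $\gamma$,
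\[
	\inf_\tau\norm{U(\tau)e_u-\gamma e_v}=0.
\]
This forces $u$ and $v$ to be cospectral, that is, the graphs obtained by deleting $u$ and by deleting $v$ have the same characteristic polynomial \cite{Go}.

For unweighted graphs, characterizations have mostly been found one family at a time. Paths were settled by Godsil, Kirkland, Severini and Smith \cite{GKSS} and van Bommel \cite{vB1}. Fan and Godsil \cite{FG} showed that the double star $S_{k,k}$ has pretty good state transfer between its central vertices if and only if $4k+1$ is not a square. Hou, Gu and Tong \cite{HGT} treated two stars whose centres are at distance two, and Mohapatra and Pal \cite{MP} treated double subdivided stars. Ackelsberg et al.\ \cite{ABCMT} studied coronas, where a graph is attached at every vertex.

Results for general graphs are available if transcendental weights are allowed. Kempton, Lippner and Yau \cite{KLY} and Eisenberg, Kempton and Lippner \cite{EKL} put a transcendental potential on $u$ and $v$. This makes two associated polynomials irreducible, and the transfer follows provided the zeros of these polynomials have different means. Van Bommel \cite{vB2} and Ballif et al.\ \cite{BKLSTW} use transcendental edge weights in the same way. Two limitations are recorded in these papers. No general method was known for making the polynomials irreducible in an unweighted graph \cite{vB2}, and the argument gives nothing when the means are equal \cite[Question~1]{BKLSTW}.

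Here we extend the theorem of Fan and Godsil from $K_2$ to all connected graphs. Let $u$ and $v$ be cospectral vertices in a connected graph $X$, and let $X_k$ be obtained by attaching $k$ leaves to each of them. Theorem~\ref{thm:main} decides whether $X_k$ has pretty good state transfer from $u$ to $v$, for every $k$ beyond an effectively computable bound. It uses no weights and no automorphisms, and it covers the cases where the polynomials are reducible or the means are equal. There are exactly four causes of failure. Two are independent of $k$, and the other two are number-theoretic. We do not calculate the bound, and below it the theorem gives only necessary conditions. In the final section we obtain an explicit result for two stars joined by a path, in which $k$ may stay fixed as the path grows, and we answer the question from \cite{BKLSTW}.

\section{Strongly Cospectral Vertices}

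Let $E_\theta$ be the orthogonal projection onto the $\theta$-eigenspace of a graph, possibly weighted. Vertices $u$ and $v$ are \textsl{strongly cospectral} if $E_\theta e_u=\pm E_\theta e_v$ for all $\theta$. This gives a sign to each eigenvalue with $E_\theta e_u\ne0$. If $c$ is a function on these eigenvalues, let $C_+$ and $C_-$ be the sums of its values on the eigenvalues of each sign. We call $c$ an \textsl{obstruction} if it is integer-valued and
\[
	\sum_\theta c(\theta)\theta=0,\qquad C_++C_-=0,\qquad C_+\text{ is odd}.
\]
The following consequence of Kronecker's approximation theorem is due to Banchi, Coutinho, Godsil and Severini \cite{BCGS}; see also \cite{KLY}.

\begin{lemma}\label{lem:kron}
There is pretty good state transfer from $u$ to $v$ if and only if $u$ and $v$ are strongly cospectral and there is no obstruction.\qed
\end{lemma}

From now on $X$ is a connected graph with adjacency matrix $A$, and $u$ and $v$ are distinct cospectral vertices. We call them \textsl{opposite} if $X$ is bipartite and they lie in different colour classes. Put $\delta=A_{u,v}$. Let $A'$ be the adjacency matrix of $X\setminus\{u,v\}$, let $n_u$ and $n_v$ be the characteristic vectors of the neighbourhoods of $u$ and $v$ in this subgraph, and put $z_\pm=(n_u\pm n_v)/\sqrt2$. Define
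\[
	R_\pm(x)=x^2\mp\delta x-x\,z_\pm^T(xI-A')^{-1}z_\pm\ \in\rats(x).
\]
The finite poles of $R_\pm$ are simple. They are the non-zero eigenvalues of $A'$ whose eigenspaces are not orthogonal to $z_\pm$. Also $R_\pm(0)\le0$. Write $R_\pm=N_\pm/D_\pm$ with $N_\pm$ and $D_\pm$ monic and coprime, and set
\[
	f_{\pm,k}=N_\pm-kD_\pm .
\]
This polynomial has degree $d_\pm=\deg D_\pm+2$. The mean of its zeros is the rational number
\begin{equation}\label{eq:mu}
	\mu_\pm=\frac1{d_\pm}\Bigl(\pm\delta+\sum_{D_\pm(\rho)=0}\rho\Bigr),
\end{equation}
which does not depend on $k$.

\begin{lemma}\label{lem:support}
For $k\ge1$ the zeros of $f_{\pm,k}$ are simple, and they are the eigenvalues $\theta$ of $X_k$ such that $E_\theta(e_u\pm e_v)\ne0$. Hence $u$ and $v$ are strongly cospectral in $X_k$ if and only if $f_{+,k}$ and $f_{-,k}$ are coprime.
\end{lemma}

\begin{proof}
Let $W=(xI-A)^{-1}$. The inverse of its $2\times2$ submatrix indexed by $u$ and $v$ is the Schur complement
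\[
	\begin{pmatrix}x&-\delta\\-\delta&x\end{pmatrix}
	-\begin{pmatrix}n_u&n_v\end{pmatrix}^T(xI-A')^{-1}\begin{pmatrix}n_u&n_v\end{pmatrix}.
\]
Cospectrality says that the two diagonal entries are equal. So $(1,\pm1)^T$ are eigenvectors, and
\begin{equation}\label{eq:W}
	W_{u,u}\pm W_{u,v}=x/R_\pm(x).
\end{equation}
Attaching the leaves subtracts $(k/x)I$ from the Schur complement. Thus in $X_k$ we have
\[
	\frac12\sum_\theta\frac{\norm{E_\theta(e_u\pm e_v)}^2}{x-\theta}
	=\frac{x}{R_\pm(x)-k}=\frac{xD_\pm(x)}{f_{\pm,k}(x)}.
\]
The last fraction is in lowest terms, since $R_\pm(0)\ne k$.
\end{proof}

The zeros of $D_\pm$ and $f_{\pm,k}$ are algebraic integers, so these polynomials and $N_\pm$ lie in $\ints[x]$.

The proof also shows that two vertices are cospectral in $X_k$ only if they are cospectral in $X$. Nothing is gained by attaching $k$ leaves to $u$ and $\ell$ to $v$. Cospectral vertices have equal degrees, so only one value of $k-\ell$ is possible, and the surplus leaves can be counted as part of $X$.

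\begin{lemma}\label{lem:basic}
We have $R_+\ne R_-$. The identity $R_-(x)=R_+(-x)$ holds if and only if $u$ and $v$ are opposite. If $d_+=2$, then $X\setminus\{u,v\}$ has no edges and $d_-=2$.
\end{lemma}

\begin{proof}
We use \eqref{eq:W} and $W=\sum_{m\ge0}A^mx^{-m-1}$. As $X$ is connected, $W_{u,v}\ne0$ and so $R_+\ne R_-$. The identity is equivalent to
\[
	W_{u,u}(x)+W_{u,u}(-x)=W_{u,v}(x)-W_{u,v}(-x).
\]
The left side is even and the right side is odd, so they are equal only when both vanish. This means that there are no odd closed walks at $u$ and no even walks from $u$ to $v$, that is, $u$ and $v$ are opposite.

If $d_+=2$ then $A'z_+=0$. Since $z_+$ is non-negative, each vertex in its support is isolated in $X\setminus\{u,v\}$. By connectivity $A'=0$, and then $d_-=2$.
\end{proof}

The next lemma is the trace criterion of \cite{EKL}.

\begin{lemma}\label{lem:trace}
If $f_{+,k}$ and $f_{-,k}$ are irreducible over $\rats$ and $\mu_+\ne\mu_-$, then $X_k$ has pretty good state transfer from $u$ to $v$.
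\end{lemma}

\begin{proof}
The two polynomials are distinct, hence coprime. Averaging the relation given by an obstruction over the Galois group would yield $C_+(\mu_+-\mu_-)=0$.
\end{proof}

\section{Blocks}

In this section we replace $k$ by a variable $t$. For large $t$, the solutions of $R_\pm(x)=t$ are given by convergent Laurent series in $t^{-1/2}$ with real algebraic coefficients. The double pole at infinity gives two of them,
\begin{equation}\label{eq:ab}
	\al_\pm=\sqrt t\pm\frac\delta2+O(t^{-1/2}),\qquad
	\be_\pm=-\sqrt t\pm\frac\delta2+O(t^{-1/2}),
\end{equation}
and these are exchanged by $\sqrt t\mapsto-\sqrt t$. Each finite pole $\rho$ gives a power series in $1/t$, namely $\rho+r/t+\cdots$, where $r\ne0$ is the residue. Let $\Phi_\pm$ be the set of these $d_\pm$ series. The two sets are disjoint because $R_+\ne R_-$, and we denote their union by $\Phi$.

Let $\Gamma$ be the Galois group of $\rats(t,\Phi)$ over $\rats(t)$. It is transitive on $\Phi_\pm$, since $N_\pm-tD_\pm$ is irreducible over $\rats(t)$. Changing the sign of $\sqrt t$ gives the element
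\[
	\iota=(\al_+\ \be_+)(\al_-\ \be_-)
\]
of $\Gamma$. Form a graph on $\Phi_\pm$ with edges $\{\pi\al_\pm,\pi\be_\pm\}$ for $\pi\in\Gamma$, and call its components \textsl{blocks}. The conjugates of $\iota$ act on $\Phi_\pm$ as the transpositions along these edges. So the group they generate induces the full symmetric group on each block.

The size of a block can be read from $R_\pm$. Define $b_\pm$ to be the least degree of a function $S\in\rats(x)$ with a double pole at infinity such that $R_\pm=T\circ S$ for some $T\in\rats(x)$. Then $b_\pm\ge2$ and $b_\pm$ divides $d_\pm$. We have $b_\pm=2$ if and only if $R_\pm(\sigma-x)=R_\pm(x)$ for some rational $\sigma$, and in that case the expansion at infinity shows that $\sigma=\pm\delta$.

\begin{lemma}\label{lem:blocks}
Each block in $\Phi_\pm$ has size $b_\pm$ and sum $b_\pm\mu_\pm$. For every $k\ge1$, there is a set of $b_\pm$ zeros of $f_{\pm,k}$ with sum $b_\pm\mu_\pm$.
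\end{lemma}

\begin{proof}
We omit the signs. The block containing $\al$ is the smallest set of imprimitivity for $\Gamma$ that contains $\al$ and $\be$. The sets of imprimitivity containing $\al$ correspond to the fields between $\rats(t)$ and $\rats(\al)$. By L\"uroth's theorem they are therefore the solution sets of the equations $S(x)=S(\al)$, where $R=T\circ S$ over $\rats$. We may assume $S(\infty)=\infty$. Then $T(\infty)=\infty$, and the orders of these two poles have product two. If the pole of $S$ is simple, then $S(\be)\ne S(\al)$ by \eqref{eq:ab}. If it is double, then $T(y)=t$ has only one unbounded solution, and so $S(\be)=S(\al)$. Hence the blocks have size $b$, and they are fibres of a function $S$ as in the definition of $b$.

The degree of the numerator of $S$ exceeds that of its denominator by two. So the sum of the solutions of $S(x)=y$ does not depend on $y$, and summing over all blocks shows that it equals $b\mu$. If $\theta$ is a zero of $f_k$, the solutions of $S(x)=S(\theta)$ are zeros of $f_k$, and they are distinct by Lemma~\ref{lem:support}.
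\end{proof}

For $c\in\rats^\Phi$, put $L(c)=\sum_{\theta\in\Phi}c(\theta)\theta$. Let $M$ be the space of all $c$ such that the series $L(c)$ is constant or, equivalently, algebraic over $\rats$. This space is invariant under $\Gamma$.

\begin{lemma}\label{lem:generic}
If $c\in M$ then $L(c)$ is rational. Further:
\begin{enumerate}[(a)]
\item If $u$ and $v$ are opposite, then $\Phi_-=-\Phi_+$ and, for each $c\in M$, the function $c(\theta)-c(-\theta)$ is constant on each block of $\Phi_+$.
\item If they are not opposite, then either every $c\in M$ is constant on each block, or $\Phi_-=\Phi_+-1$ and $b_+=b_-\ge3$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $c\in M$ then $\iota$ fixes $L(c)$, whence
\begin{equation}\label{eq:iota}
	\bigl(c(\al_+)-c(\be_+)\bigr)(\al_+-\be_+)+\bigl(c(\al_-)-c(\be_-)\bigr)(\al_--\be_-)=0.
\end{equation}
Applying this to all images of $c$ under $\Gamma$, we obtain:
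\begin{itemize}
\item[$(*)$] An element of $M$ supported on just one of $\Phi_+$ and $\Phi_-$ is constant on each block.
\end{itemize}
Together with Lemma~\ref{lem:basic}, this proves (a).

The series $\al_+-\be_+$ and $\al_--\be_-$ have the same leading term. If they are distinct then they are linearly independent, and \eqref{eq:iota} shows in the same way that every $c\in M$ is constant on each block.

Suppose they are equal. Let $V_\pm$ be the space of vectors supported on $\Phi_\pm$ that sum to zero on each block. By $(*)$, the map $L$ is injective on $V_\pm$. The vectors $e_\theta-e_{\theta'}$, where $\theta$ and $\theta'$ are distinct elements of one block of $\Phi_\pm$, form a root system in $V_\pm$ with a component of type $A_{b_\pm-1}$ for each block. Its image under $L$ is the $\Gamma$-orbit of $\al_\pm-\be_\pm$, and this is the same set for both signs. Hence $L$ induces a linear isomorphism $V_+\to V_-$ that carries one root system onto the other. In particular $b_+=b_-$; call this number $b$.

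Every automorphism of $A_{b-1}$ is, up to sign, a permutation of the coordinates. So if $B$ is the block containing $\al_+$, our isomorphism sends $e_{\al_+}-b^{-1}\mathbf1_B$ to $\pm(e_\eta-b^{-1}\mathbf1_{B'})$ for some block $B'$ of $\Phi_-$ and some $\eta\in B'$. By Lemma~\ref{lem:blocks},
\[
	\al_+-\mu_+=\pm(\eta-\mu_-).
\]
Comparing with \eqref{eq:ab}, we find that $\be_-=-\al_+$ or $\al_-=\al_+-\delta$. In the first case $R_-(-x)=R_+(x)$, and $u$ and $v$ are opposite. In the second case $R_-(x-\delta)=R_+(x)$, so $\delta=1$ and $\Phi_-=\Phi_+-1$. If also $b=2$, then $R_-(x)=R_+(x+1)=R_+(-x)$ and again $u$ and $v$ are opposite. This proves (b).

If $c$ is constant on each block, $L(c)$ is rational by Lemma~\ref{lem:blocks}. In the remaining cases $\Phi_-$ is $-\Phi_+$ or $\Phi_+-1$. Then $L(c)$ differs by a rational number from $L(a)$ for some $a$ supported on $\Phi_+$, and $(*)$ applies to $a$.
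\end{proof}

\section{Linear Relations}

We now return to integer values of $k$. From here on, ``$k$ is large'' means that $k$ exceeds a bound which is effectively computable from $X$, $u$ and $v$. The constants implied by $O$ and $\asymp$ are computable too. (For estimates on the series in $\Phi$ this is automatic, as they represent explicitly given real algebraic functions.)

For large $k$, the map $\theta\mapsto\theta(k)$ is a bijection from $\Phi$ to the set of zeros of $f_{+,k}f_{-,k}$. In particular $u$ and $v$ are strongly cospectral in $X_k$. We identify the two sets, so that the Galois group $G_k$ of $f_{+,k}f_{-,k}$ over $\rats$ permutes $\Phi$. Put $L_k(c)=\sum_\theta c(\theta)\theta(k)$.

We can describe the linear relations among the eigenvalues without knowing $G_k$. The first half of the proof is in the spirit of Runge's method for Diophantine equations.

\begin{theorem}\label{thm:relations}
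If $k$ is large, each $c\in\rats^\Phi$ with $L_k(c)=0$ has the form $c_0+c_1$, where $c_0\in M$ and $c_1$ is constant on each orbit of $G_k$.
\end{theorem}

\begin{proof}
There are only finitely many permutation groups on $\Phi$, so we may fix one, say $G$, and consider only those $k$ with $G_k=G$. The algebraic conjugates of $L_k(c)$ are then the numbers $L_k(\pi c)$ for $\pi\in G$. If
\[
	\lambda(c)=c(\al_+)-c(\be_+)+c(\al_-)-c(\be_-),
\]
then, uniformly in $c$,
\begin{equation}\label{eq:lead}
	L_k(c)=\lambda(c)\sqrt k+O(\norm c).
\end{equation}
Let $M_G$ be the space of all $c\in\rats^\Phi$ such that $\lambda(\pi c)=0$ for every $\pi\in G$. Both $M_G$ and $M_G^\perp$ are invariant under $G$.

Fix a basis of $M_G$ consisting of integer vectors, and let $a$ belong to it. By \eqref{eq:lead}, $L_k(a)$ is an algebraic integer of degree at most $|G|$ whose conjugates are bounded independently of $k$. So it lies in a computable finite set that does not depend on $k$. If $L(a)$ is not constant, it takes values in this set only for bounded $t$. Therefore, if $G_k=G$ for a large $k$, then $M_G\subseteq M$.

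Now suppose $L_k(c)=0$, and write $c=c_0+c_1$ with $c_0\in M_G$ and $c_1\in M_G^\perp$. By Lemma~\ref{lem:generic}, $L_k(c_1)=-L(c_0)$ is rational. Choose $\pi'\in G$ and put $a=c_1-\pi'c_1$. Then $a\in M_G^\perp$ and $L_k(a)=0$. Hence $L_k(\pi a)=0$ for all $\pi\in G$, and \eqref{eq:lead} gives
\[
	\max_{\pi\in G}|\lambda(\pi a)|=O\bigl(\norm a/\sqrt k\bigr).
\]
Since $M_G$ is defined by rational equations, the left side is a norm on the real span of $M_G^\perp$. This norm does not depend on $k$, so $a=0$ when $k$ is large. Thus $G$ fixes $c_1$.
\end{proof}

\section{Irreducibility}

Our next task is to find the orbits of $G_k$. M\"uller \cite{Mu} gives general criteria, based on Siegel's theorem, for a polynomial to remain irreducible under all but finitely many integer specializations. For our polynomials a direct argument is available, which is effective and identifies the exceptions.

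We use Baker's theorem \cite[Theorem~3.1]{Ba} in the following form. Given non-zero algebraic numbers $\xi_1,\ldots,\xi_r$, there is an effectively computable $C$ such that, if $\xi=\xi_1^{m_1}\cdots\xi_r^{m_r}\ne1$ with integers $m_i$ of absolute value at most $H$, where $H\ge2$, then $|\xi-1|\ge H^{-C}$. Now fix a real number field and a finite set $\Sigma$ of its primes. By Dirichlet's theorem, a $\Sigma$-unit of logarithmic height $O(\log k)$ is, up to sign, a product of fixed generators with exponents $O(\log k)$. So if $\xi\ne1$ is such a unit and $k$ is large, then
\begin{equation}\label{eq:baker}
	|\xi-1|\ge(\log k)^{-O(1)}.
\end{equation}

\begin{theorem}\label{thm:irred}
Suppose $k$ is large and $f_{\pm,k}$ is reducible over $\rats$. Then $b_\pm=2$ and $d_\pm\in\{2,4\}$. Further, up to sign $f_{\pm,k}(x)$ equals $g(x)g(\pm\delta-x)$, where $g\in\ints[x]$ is monic and irreducible.
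\end{theorem}

\begin{proof}
We omit the signs from the subscripts. The case $d=2$ is clear, so assume $d>2$. Let $g\in\ints[x]$ be a monic factor of $f_k$. If $\rho$ is a zero of $D$ then $f_k(\rho)=N(\rho)\ne0$, and so $g(\rho)$ is an algebraic integer dividing $N(\rho)$. Hence $\prod_\rho g(\rho)$ is an integer dividing the fixed non-zero integer $\prod_\rho N(\rho)$. If the zeros of $g$ consist of $m$ of the series $\al,\be$ and $s$ of the bounded series, then
\[
	\prod_\rho|g(\rho)|\asymp k^{m(d-2)/2-s}.
\]
Therefore $2s=m(d-2)$. It follows that $d$ is even and $f_k=gh$, where $g$ and $h$ are irreducible, $g(\al)=h(\be)=0$, and each factor has $(d-2)/2$ bounded zeros.

Suppose $d\ge6$. Let $J$ be the set of poles that correspond to the bounded zeros of $g$, and choose distinct finite poles $\rho$ and $\rho'$ outside $J$. Then
\[
	\xi:=\frac{g(\rho)}{g(\rho')}\prod_{\eta\in J}\frac{\rho'-\eta}{\rho-\eta}
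	=\frac{\al-\rho}{\al-\rho'}\bigl(1+O(1/k)\bigr)
	=1+\frac{\rho'-\rho}{\sqrt k}+O(1/k).
\]
Thus $|\xi-1|\asymp k^{-1/2}$. Let $\Sigma$ consist of the primes of the splitting field of $D$ that divide the discriminant of $D$ or the resultant of $D$ and $N$. Then $\xi$ is a $\Sigma$-unit. Its height is $O(\log k)$, because the coefficients of $g$ are $O(\sqrt k)$. This contradicts \eqref{eq:baker}.

So $d=4$. Let $\rho$ and $\rho'$ be the poles that correspond to the bounded zeros of $g$ and $h$ respectively, and let $\sigma$ be the integer $\rho+\rho'$. As $|g(\rho)|\asymp k^{-1/2}$, the algebraic integer $\rho$ is irrational. Each of $g(x)$ and $h(\sigma-x)$ is a monic quadratic with zeros $\sqrt k+O(1)$ and $\rho+O(1/k)$. Their difference is therefore an integer polynomial of degree at most one, with bounded coefficients, whose value at $\rho$ is $O(k^{-1/2})$. For large $k$ it must be zero. Hence $f_k(x)=g(x)g(\sigma-x)$. Now $f_k$ and $D$ are both invariant under $x\mapsto\sigma-x$, and so is $R$. Thus $b=2$ and $\sigma=\pm\delta$.
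\end{proof}

\section{Pretty Good State Transfer}

We can now state and prove the characterization. Let $\nu_2$ be the $2$-adic valuation on $\rats$, with $\nu_2(0)=\infty$.

\begin{theorem}\label{thm:main}
Let $u$ and $v$ be cospectral vertices in a connected graph $X$, and let $k\ge1$. Each of the following conditions implies that $X_k$ does not have pretty good state transfer from $u$ to $v$.
\begin{enumerate}[(a)]
\item The vertices $u$ and $v$ are opposite, $\mu_+=0$, and $4$ does not divide $b_+$.
\item Both $b_+$ and $b_-$ are odd, and $\mu_+=\mu_-$.
\item The vertices $u$ and $v$ are opposite and adjacent, and $f_{+,k}(x)=\pm g(x)g(1-x)$, where $g(x)$ is $x-p$ or $x^2-2px+q$ for some integers $p$ and $q$.
\item The number $b_+$ is odd, and $f_{-,k}(x)=(x-p)(x-q)$ for some integers $p$ and $q$ with $\nu_2(p-\mu_+)\ne\nu_2(q-\mu_+)$.
\end{enumerate}
Conversely, there is an effectively computable $k_0=k_0(X,u,v)$ such that, if $k\ge k_0$ and none of these conditions holds, then $X_k$ has pretty good state transfer from $u$ to $v$.
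\end{theorem}

\begin{proof}
Assume first that the transfer occurs, with phase $\gamma$. Then $u$ and $v$ are strongly cospectral in $X_k$. We rule out each of the four conditions.

Suppose $u$ and $v$ are opposite, so that the zeros of $f_{-,k}$ are the negatives of those of $f_{+,k}$. Along a suitable sequence of times, $e^{i\tau\theta}\to\gamma$ and $e^{-i\tau\theta}\to-\gamma$ for each zero $\theta$ of $f_{+,k}$. Hence $\gamma=\pm i$, and the coefficients of any integer relation among the zeros of $f_{+,k}$ sum to a multiple of four. In case (a), Lemma~\ref{lem:blocks} gives a relation with coefficient sum $b_+$. In case (c) with $g$ linear, give the zeros $p$ and $1-p$ the coefficients $1-p$ and $-p$; their sum is odd. If $g$ is quadratic with zeros $\theta_1$ and $\theta_2$, the relation
\[
	\theta_1+\theta_2-2p\bigl(\theta_1+(1-\theta_1)\bigr)=0
\]
has coefficient sum $2-4p$. So neither (a) nor (c) holds.

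Let $B_\pm$ be a set of zeros of $f_{\pm,k}$ as in Lemma~\ref{lem:blocks}. In case (b), the function equal to $b_-$ on $B_+$, to $-b_+$ on $B_-$ and to zero elsewhere is an obstruction. (Van Bommel \cite{vB2} uses this construction for factors of odd degree.) In case (d), choose coprime integers $r$ and $s$ with $r(p-\mu_+)+s(q-\mu_+)=0$. Then $r+s$ is odd. The function equal to $b_+r$ at $p$, to $b_+s$ at $q$, to $-(r+s)$ on $B_+$ and to zero elsewhere is an obstruction. So neither (b) nor (d) holds.

For the converse, let $k$ be large and assume the transfer does not occur. By Lemma~\ref{lem:kron} there is an obstruction $c$. Write $c=c_0+c_1$ as in Theorem~\ref{thm:relations}.

\medskip\noindent\textsl{Case 1: $u$ and $v$ are opposite.}
For $\theta\in\Phi_+$ put $a(\theta)=c(\theta)-c(-\theta)$. Then
\[
	\sum a(\theta)\theta(k)=0,\qquad \sum a(\theta)=2C_+\equiv2\pmod4 .
\]
If $f_{+,k}$ is irreducible, then so is $f_{-,k}$, and $c_1$ is constant on $\Phi_+$ and on $\Phi_-$. By Lemma~\ref{lem:generic}(a), the function $a$ is constant on each block. Hence $b_+$ divides $2C_+$ and $2C_+\mu_+=0$, which gives (a).

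If $f_{+,k}$ is reducible, then $R_+(\delta-x)=R_+(x)$ by Theorem~\ref{thm:irred}. Since $R_+(-x)=R_-(x)\ne R_+(x)$, we have $\delta=1$, and so $f_{+,k}(x)=\pm g(x)g(1-x)$. If $g$ is linear, (c) holds. Otherwise $g$ is an irreducible quadratic, with zeros $\theta_1$ and $\theta_2$ say. Put $r_j=a(\theta_j)-a(1-\theta_j)$ and $m=a(1-\theta_1)+a(1-\theta_2)$. Then $r_1\theta_1+r_2\theta_2+m=0$. As $\theta_1$ is irrational, $r_1=r_2$, and therefore
\[
	\sum a(\theta)=2r_1+2m=2r_1(1-\theta_1-\theta_2).
\]
So the integer $\theta_1+\theta_2$ is even, and (c) holds.

\medskip\noindent\textsl{Case 2: $u$ and $v$ are not opposite.}
If $\Phi_-=\Phi_+-1$ and $b_\pm\ge3$, then $\mu_+\ne\mu_-$ and both polynomials are irreducible by Theorem~\ref{thm:irred}. This is excluded by Lemma~\ref{lem:trace}. So by Lemma~\ref{lem:generic}(b), $c_0$ is constant on each block.

Fix a sign $\epsilon$. If $f_{\epsilon,k}$ is irreducible, then $c$ is constant on each block of $\Phi_\epsilon$. Hence $b_\epsilon$ divides the odd number $C_\epsilon$, and $\Phi_\epsilon$ contributes $C_\epsilon\mu_\epsilon$ to $L_k(c)$. Next suppose $f_{\epsilon,k}$ is a reducible quartic $g(x)g(\sigma-x)$, and let $\theta_1$ and $\theta_2$ be the zeros of $g$. The blocks are the pairs $\{\theta_j,\sigma-\theta_j\}$, so
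\[
	c(\theta_j)-c(\sigma-\theta_j)=c_1(\theta_j)-c_1(\sigma-\theta_j).
\]
The right side does not depend on $j$. This makes $C_\epsilon$ even, which is impossible. By Theorem~\ref{thm:irred} we conclude that either $f_{\epsilon,k}$ is irreducible and $b_\epsilon$ is odd, or $f_{\epsilon,k}$ is a quadratic with integer zeros.

If $d_+=2$ then $d_-=2$ and $b_\pm=2$, so both polynomials have integer zeros. Here $R_\pm=x^2\mp\delta x-w_\pm$ for constants $w_\pm$, and $w_+\ne w_-$ because $u$ and $v$ are not opposite. The discriminants $\delta+4w_\pm+4k$ are then two squares with a fixed non-zero difference, which is impossible for large $k$.

Thus $f_{+,k}$ is irreducible and $b_+$ is odd. If $f_{-,k}$ is also irreducible, then $b_-$ is odd and $C_+(\mu_+-\mu_-)=0$, so (b) holds. Otherwise $f_{-,k}=(x-p)(x-q)$ with $p$ and $q$ distinct integers, and
\[
	c(p)(p-\mu_+)+c(q)(q-\mu_+)=0.
\]
Since $c(p)+c(q)$ is odd, the valuations of $p-\mu_+$ and $q-\mu_+$ differ, and (d) holds.
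\end{proof}

If $X=K_2$ then $R_\pm=x^2\mp x$. Only (c) can hold, and it says that $4k+1$ is a square. By Lemma~\ref{lem:trace} we may take $k_0=1$, which recovers the theorem of Fan and Godsil. In general some bound is needed. If $u$ and $v$ are the ends of $P_6$ then, as we see next, none of the four conditions holds; but $X_1=P_8$ has no pretty good state transfer \cite{vB1}.

\begin{corollary}\label{cor:all}
Let $u$ and $v$ be cospectral vertices in a connected graph $X$. In each of the following cases, $X_k$ has pretty good state transfer from $u$ to $v$ for all large $k$.
\begin{enumerate}[(i)]
\item The graph $X$ is bipartite, and $u$ and $v$ are at even distance.
\item The edge $uv$ is a bridge, and $X_k$ is not a double star.
\item The vertices $u$ and $v$ are the ends of $X=P_n$, where $n\ge3$.
\end{enumerate}
\end{corollary}

\begin{proof}
In case (i) the functions $R_\pm$ are even, by \eqref{eq:W}. So $b_\pm=2$, and none of (a)--(d) holds.

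In case (ii) we have $n_u^T(xI-A')^{-1}n_v=0$, so $R_+$ and $R_-$ have the same poles. Since $X\setminus\{u,v\}$ has an edge, $d_+=d_-\ge3$, and \eqref{eq:mu} gives $\mu_+-\mu_-=2/d_+$. This excludes (b) and (d). If $X$ is bipartite, each of $n_u$ and $n_v$ is supported on one colour class, so the poles are symmetric about zero and $\mu_+=1/d_+$. But (a) requires $\mu_+=0$ and (c) requires $\mu_+=1/2$.

In case (iii) we may assume $n$ is even. The finite poles of $R_+$ are the eigenvalues of $P_{n-2}$ with symmetric eigenvectors. Their sum is the trace of $A'$ on the symmetric vectors, which is $1$. Hence $\mu_+=-\mu_-\ne0$ and $d_+=d_-\ge3$. As $u$ and $v$ are not adjacent, none of (a)--(d) holds.
\end{proof}

\begin{corollary}
Let $u$ and $v$ be cospectral vertices in a connected graph $X$. Suppose that they are at distance at least five, or that $X$ is bipartite and they are not adjacent, or that $X_k$ is a tree other than a double star. Then $X_k$ has pretty good state transfer from $u$ to $v$ either for all large $k$ or for no $k\ge1$.
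\end{corollary}

\begin{proof}
Conditions (a) and (b) do not involve $k$, so it is enough to exclude (c) and (d). Adjacent vertices in a tree are covered by Corollary~\ref{cor:all}(ii), and in the other cases (c) fails. If $X$ is bipartite and $d_-=2$, then $b_+=2$, so (d) fails. If the distance is at least five, then $A'z_-$ has a positive entry at the third vertex of a shortest path from $u$ to $v$. So $d_->2$, and again (d) fails.
\end{proof}

We give three examples of failure.

Take $P_4$ with ends $u$ and $v$, and attach pendant paths of lengths two and three to each end. The finite poles of $R_+$ are $\pm1$ and $\pm\sqrt2$, so $d_+=6$ and $\mu_+=0$. By (a), this tree gives no transfer for any $k$.

If $X=K_n$ with $n\ge4$, then $R_-=x^2+x$, while $b_+=d_+=3$ and $\mu_+=(n-2)/3$. Only (d) can hold. Since $p+q=-1$, it holds exactly when $4k+1$ is a square.

Finally, let $u$ and $v$ be adjacent vertices of a hexagon, and put $y=x^2-x$. Then $f_{+,k}=y^2-(k+2)y+k$, and only (c) can hold. Writing $g(x)=y+mx+r-1$ and comparing coefficients, we find that it holds exactly when
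\[
	k=(r-1)(r+m-1),\qquad m^2-mr-r^2=1,\qquad m\text{ is odd},
\]
for some integers $m$ and $r$. Consecutive Fibonacci numbers and their negatives give infinitely many solutions, so the transfer fails for $k=2,14,36,140,198,\ldots$. It occurs for every large $k$ not of this form.

\section{Double Brooms}

In this section $X=P_n$, where $n\ge3$ is odd, and $u$ and $v$ are its ends. The tree $X_k$ is a \textsl{double broom}. Here $R_\pm$ are even and $\mu_+=\mu_-=0$, so the trace criterion never applies.

Let $Y_w$ be the path on $n+2$ vertices whose two end edges have real weight $w\ne0$ and whose other edges have weight one. The proof of Lemma~\ref{lem:support} applies to $Y_w$ with $k=w^2$. The eigenvalues of $Y_w$ are simple, and one of them is zero. Each eigenvector is symmetric or antisymmetric and is non-zero at the ends of $Y_w$, and it vanishes at $u$ only if the eigenvalue is zero. So the non-zero eigenvalues with symmetric and antisymmetric eigenvectors are the zeros of $f_{+,k}$ and $f_{-,k}$ respectively. In particular these polynomials are coprime. If $\phi_m$ is the characteristic polynomial of $P_m$, expanding that of $Y_w$ gives
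\begin{equation}\label{eq:F}
	f_{+,k}f_{-,k}=x\phi_n-2k\phi_{n-1}+k^2\phi_{n-2}/x .
\end{equation}

\begin{theorem}
Let $n\ge3$ be odd and let $k\ge4$. Suppose some odd prime $p$ divides $k$ to an odd power and does not divide $n+1$. Then the double broom $X_k$ has pretty good state transfer from $u$ to $v$.
\end{theorem}

\begin{proof}
Let $F$ be the even polynomial in \eqref{eq:F}. Then $F\equiv x\phi_n\pmod p$, and $p$ divides $F(0)$ to the same power as it divides $k$. Since $p\nmid2(n+1)$, the polynomial $\phi_n$ is separable modulo $p$. By Hensel's lemma $F=(x^2-y)F_1$ over the $p$-adic integers, where $y$ has odd valuation and $F_1$ is separable modulo $p$. The zeros of $F_1$ generate an unramified extension of $\rats_p$, which cannot contain $\sqrt y$. So the Galois group of $F$ over $\rats$ has an element that exchanges two zeros $\theta$ and $-\theta$ and fixes the others. Let $f_{\epsilon,k}$ be the factor with zeros $\pm\theta$.

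We claim that $f_{\epsilon,k}$ is irreducible. Suppose all conjugates of one of its zeros lie in $(-2,2)$. By Kronecker's theorem on roots of unity, this zero is $\zeta+\zeta^{-1}$ for a root of unity $\zeta\ne\pm1$. Put $h=(n+1)/2$. The eigenvector has entries $\zeta^{h-j}+\epsilon\zeta^{j-h}$ for $j=1,\ldots,n$, and the eigenvalue equation at $u$ becomes
\[
	\zeta^{h+1}+\epsilon\zeta^{-h-1}=(k-1)(\zeta^{h-1}+\epsilon\zeta^{1-h}).
\]
All conjugates of the last factor have absolute value at most $2/3$, so both sides vanish. Then $\zeta^4=1$ and our zero is $0$, which is impossible. Hence each irreducible factor of $f_{\epsilon,k}$ has a zero outside $(-2,2)$. Now $(R_\epsilon(x)-k)/x$ is increasing for $x\ge2$, so the even polynomial $f_{\epsilon,k}$ has only one pair $\pm\eta$ of such zeros. Since $\theta$ is conjugate to $-\theta$, it is conjugate to both $\eta$ and $-\eta$. The claim follows.

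Therefore, for each zero $\theta'$ of $f_{\epsilon,k}$, the transposition of $\theta'$ and $-\theta'$ lies in the Galois group of $F$. Any integer relation $c$ then satisfies $c(\theta')=c(-\theta')$, so $C_\epsilon$ is even and there is no obstruction.
\end{proof}

For example, $k=5$ gives trees of maximum degree six with pretty good state transfer over every even distance not congruent to $8$ modulo $10$.

Ballif et al.\ \cite{BKLSTW} proved that a path of even order with a transcendental weight on its two end edges has pretty good state transfer between its ends. Their Question~1 asks whether this is true for odd order. Lemma~\ref{lem:generic} shows that it is.

\begin{corollary}
If $n$ is odd and $w$ is transcendental, then $Y_w$ has pretty good state transfer between its end vertices.
\end{corollary}

\begin{proof}
If $n=1$ then $Y_w$ is a rescaling of $P_3$, so assume $n\ge3$. By Lemma~\ref{lem:generic}(b), every rational relation on $\Phi$ is constant on each block $\{\theta,-\theta\}$. As $w^2$ is transcendental, the substitution $t\mapsto w^2$ extends to an isomorphism of splitting fields. So the same is true of relations among the non-zero eigenvalues of $Y_w$. The end vertices are strongly cospectral, and $\theta$ and $-\theta$ receive the same sign. Thus in any integer relation, the coefficients on the sign class not containing $0$ have even sum. The result follows from Lemma~\ref{lem:kron}.
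\end{proof}

\end{document}
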